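\documentclass[envcountsame, envcountsect]{llncs}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Pairing-Friendly Elliptic Curves with Embedding Degree $10$ from a Polynomial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Freeman's theorem on families of elliptic curves with embedding degree $k = 10$. The substance of the theorem is that the equation $Dy^2 = 15x^2+10x+3$ has infinitely many integer solutions as soon as it has one. We deduce this from a single polynomial identity, independent of $D$, which turns every solution into a larger one. The proof uses neither Dirichlet's unit theorem nor the solvability of Pell's equation. Separately, we give a short proof of Freeman's criterion for arbitrary $k$.
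\end{abstract}

\section{Introduction}
\label{s:intro}

The Weil and Tate pairings take pairs of points of prime order on an elliptic curve over $\F_q$ to roots of unity in an extension field $\F_{q^k}$. The integer $k$, known as the {\it embedding degree}, affects both the cost and the security of a cryptosystem built on these pairings. One therefore wants to construct curves for which $k$ is chosen in advance, ideally with a prime number of points.

Miyaji, Nakabayashi, and Takano \cite{mnt} did this for $k = 3$, $4$, and $6$, and Barreto and Naehrig \cite{bn} for $k = 12$. Freeman \cite{free}, building on work of Galbraith, McKee, and Valen\c ca \cite{gmv}, found a family with $k = 10$ and so answered a question of Boneh, Lynn, and Shacham \cite{bls}. His main theorem \cite[Theorem 3.1]{free} requires infinitely many integer points on a hyperbola, which he obtains from a general criterion \cite[Theorem 2.7]{free}. To prove the criterion he passes to a norm equation in a real quadratic field and takes a unit from Dirichlet's theorem. He then raises the unit to a power that is trivial in a finite ring, and checks the congruences needed to return to the original variables. The later accounts known to us, such as \cite{fst} and \cite{kc}, also go through a generalized Pell equation. So does the classical treatment of integer points on hyperbolas, which goes back to Gauss (see \cite[Chapter 8]{mord}) and likewise needs an existence theorem for units.

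In this paper we show that for $k = 10$ all of these steps can be omitted. Section \ref{s:families} recalls the definitions. Section \ref{s:k=10} gives the complete proof, which rests on the fact that $f(x) = 15x^2+10x+3$ satisfies
\begin{equation}
\label{eq:identity}
f\bigl(x - (3x+1)f(x)\bigr) = f(x)\,\bigl(5(3x+1)^2+1\bigr)^2 .
\end{equation}
In Section \ref{s:other}, which the main proof does not use, we explain what is special about this polynomial and shorten the proof of the general criterion.

Identities of this kind are not new. Ganguli and Jankauskas \cite{gj} describe the solutions of $f(g(x)) = f(x)h(x)^2$ for quadratic $f$ over a field in terms of Chebyshev polynomials, and (\ref{eq:identity}) is a case with $g$ cubic. Their motivation was work of Borwein, Choi, and Ganguli \cite{bcg} on the Liouville function, where one also seeks many values of $f$ that agree up to squares. The idea of composing a solution of $u^2 - Nv^2 = \pm 4$ with itself is much older and goes back to Brahmagupta (see \cite[\S 1]{lem}). Our contribution is to observe that for Freeman's polynomial the cubic identity has integer coefficients, and that this suffices for his theorem. We have not seen this observation elsewhere.

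\section{Families of Pairing-Friendly Elliptic Curves}
\label{s:families}

We work with Freeman's notion of a family \cite[Definition 2.5]{free}. In it, three polynomials $t$, $n$, and $q$ stand for the trace of Frobenius, the number of points, and the size of the base field. We write $\Phi_k$ for the $k$th cyclotomic polynomial.

\begin{definition}
\label{d:family}
Let $k$ and $D$ be positive integers with $D$ square-free, let $t,n,q \in \Z[x]$, and put $f = 4q - t^2$. We say that $(t,n,q)$ {\it represents a family of curves with embedding degree $k$} (for this $D$) when:
\begin{enumerate}
\item $n = q+1-t$;
\item both $n$ and $q$ are irreducible;
\item $\Phi_k(t-1)$ is a multiple of $n$;
\item infinitely many pairs $(x,y) \in \Z^2$ satisfy $Dy^2 = f(x)$.
\end{enumerate}
\end{definition}

When $q(x)$ and $n(x)$ are prime at one of the solutions in (4), the Complex Multiplication method yields a curve over $\F_{q(x)}$ with $n(x)$ points and embedding degree at most $k$ \cite[Theorem 2.2]{free}. This explains the terminology, but we will not need it. As in \cite{free}, the definition makes no assertion about how often prime values occur.

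\section{The Family with Embedding Degree $10$}
\label{s:k=10}

We now prove the main theorem. The idea is that $f(x+h)$ is a multiple of $f(x)$ whenever $h$ is, so we look for a multiple $h$ that makes the quotient a square. The statement in \cite{free} also assumes that $D$ is prime to $15$, which we do not need.

\begin{theorem}[Freeman]
\label{t:embed10}
Let
\begin{eqnarray*}
t(x) & = & 10x^2+5x+3, \\
n(x) & = & 25x^4+25x^3+15x^2+5x+1, \\
q(x) & = & 25x^4+25x^3+25x^2+10x+3.
\end{eqnarray*}
Let $D$ be a positive square-free integer, and suppose that $u^2 - 15Dv^2 = -20$ for some integers $u,v$ with $u \equiv 5 \pmod{15}$. Then $(t,n,q)$ represents a family of curves with embedding degree $10$.
\end{theorem}

\begin{proof}
We begin with condition (4). Here $f = 4q - t^2 = 15x^2+10x+3$, and with $w = 3x+1$ we have
\begin{equation}
\label{eq:basic}
3f = 5w^2+4, \qquad f(x+h) = f + 10wh + 15h^2 .
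\end{equation}
Write $u = 15x_0+5$. Then $15Dv^2 = u^2+20 = 15f(x_0)$, so $(x_0,v)$ is an integer solution of $Dy^2 = f(x)$. Taking $h = -wf$ in (\ref{eq:basic}) gives
\[
f(x - wf) = f\cdot\bigl(1 - 10w^2 + 5w^2(5w^2+4)\bigr) = f\cdot(5w^2+1)^2 .
\]
Hence the map
\begin{equation}
\label{eq:map}
(x,y) \longmapsto \bigl(x - wf,\ (5w^2+1)\,y\bigr)
\end{equation}
takes integer solutions to integer solutions. At any such solution $y \neq 0$ because $f > 0$, and $w \neq 0$ because $w \equiv 1 \pmod 3$. The map therefore strictly increases $|y|$, and iterating it gives infinitely many solutions.

The other conditions do not involve $D$. Condition (1) is immediate. For (3), put $s = t-1 = 10x^2+5x+2$. Then $s^2 = 4n+5x^2$, so modulo $n$ in $\Z[x]$ we have
\[
\Phi_{10}(s) = s^4 - (s-1)(s^2+1) \equiv 25x^4 - (10x^2+5x+1)(5x^2+1) = -n \equiv 0 .
\]

For (2), note that $n$ and $q$ are primitive with odd leading coefficients, and reduce them modulo $2$. The reduction of $n$ is $\Phi_5$, which is irreducible over $\F_2$ because $2$ has order $4$ modulo $5$. The reduction of $q$ has irreducible factors $x+1$ and $x^3+x+1$, so if $q$ were reducible it would have a linear factor. But $q$ has no real root, since $4q = t^2+f > 0$.
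\qed
\end{proof}

\begin{example}
Take $D = 43$. The pair $(x,y) = (-2,1)$ is a solution, and it gives the primes $q = 283$ and $n = 251$. Here $w = -5$, so (\ref{eq:map}) produces $(213,126)$. Indeed $f(213) = 682668 = 43 \cdot 126^2$.
\end{example}

\begin{remark}
No existence theorem for units is needed because a solution already supplies a unit. The equation $Dy^2 = f(x)$ says that $\eta = (y\sqrt{3D} + w\sqrt5)/2$ has inverse $(y\sqrt{3D} - w\sqrt5)/2$. In these terms the map (\ref{eq:map}) is $\eta \mapsto \eta^{-3}$.
\end{remark}

\begin{remark}
In a search for prime values one keeps to $x \equiv 4 \pmod 6$, since otherwise $q(x)$ is divisible by $2$ or $3$ (cf.\ \cite[Lemma 3.2]{free}). Theorem \ref{t:embed10} imposes no such restriction, and (\ref{eq:map}) does not preserve this class, but another choice of $h$ does. Put $z = 5w^2$ and $h = 3wf\cdot(f-1) = (z+1)wf$. Then (\ref{eq:basic}) gives
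\[
f(x+h) = f\cdot\bigl(1 + 2z(z+1) + z(z+4)(z+1)^2\bigr) = f\cdot(z^2+3z+1)^2 .
\]
For integer $x$ we have $6 \mid h$ and $z \geq 5$. So if one solution has $x$ in a given class modulo $6$, then infinitely many do.
\end{remark}

\section{Other Embedding Degrees}
\label{s:other}

Let $f = ax^2+bx+c$ be any quadratic in $\Z[x]$ with discriminant $\Delta = b^2-4ac \neq 0$. Taylor's formula and the relation $4af = (f')^2 - \Delta$ give
\begin{equation}
f\left(x + \frac{8ff'}{\Delta}\right) = f \cdot \left(1 - \frac{4(f')^2}{\Delta}\right)^2 .
\end{equation}
For the polynomial of Section \ref{s:k=10} we have $\Delta = -80$ and $f' = 10w$, so the denominators cancel and we recover (\ref{eq:identity}). In general they do not. For instance, the family $t = 2x+1$, $q = 4x^2+1$ of \cite{mnt}, with $k = 6$, has $f = 12x^2-4x+3$. In this case $8ff'/\Delta = -(6x-1)f/4$, which is not an integer for any integer $x$.

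For general $f$ we therefore use Lagrange's theorem on Pell's equation \cite[Chapter 8]{mord}: {\it if $N$ is a positive integer that is not a square, then $\alpha^2 - N\beta^2 = 1$ has infinitely many solutions in positive integers.} Even here the change of variables, the finite ring, and the congruences of \cite{free} can be avoided. We apply the classical chord construction, with directions chosen so that no denominator appears. This gives \cite[Theorem 2.7]{free}.

\begin{theorem}[Freeman]
\label{t:quadratic}
Suppose that $t,n,q \in \Z[x]$ satisfy conditions (1)--(3) of Definition \ref{d:family} for some $k$, and that $f = 4q-t^2 = ax^2+bx+c$ with $a>0$ and $b^2 \neq 4ac$. Let $D$ be a positive square-free integer for which $aD$ is not a square, and suppose that $Dy_0^2 = f(x_0)$ for some integers $x_0,y_0$. Then $(t,n,q)$ represents a family of curves with embedding degree $k$.
\end{theorem}

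\begin{proof}
For each pair of positive integers with $\alpha^2 - aD\beta^2 = 1$, define integers
\[
\lambda = \beta f'(x_0) - 2\alpha y_0, \qquad x = x_0 + D\beta\lambda, \qquad y = y_0 + \alpha\lambda .
\]
Expanding about $(x_0,y_0)$, we find
\[
Dy^2 - f(x) = D\lambda\bigl(2\alpha y_0 - \beta f'(x_0) + (\alpha^2 - aD\beta^2)\lambda\bigr) = 0 .
\]
Since $\alpha$ and $\beta$ are coprime, different pairs have different ratios $\alpha/\beta$. Since $f$ has no double root, $f'(x_0)$ and $y_0$ are not both zero, so $\lambda = 0$ for at most one pair. The infinitely many remaining pairs give points $(x,y) \neq (x_0,y_0)$ that lie on different lines through $(x_0,y_0)$. These points are distinct, so condition (4) holds.
\qed
\end{proof}

\section{Conclusion}
\label{s:conclusion}

Section \ref{s:k=10} shows that Freeman's theorem on embedding degree $10$ needs only polynomial arithmetic: one cubic substitution, the same for every $D$, produces infinitely many solutions from any given one. Section \ref{s:other} traces this to the fact that the discriminant of $15x^2+10x+3$ divides eight times its derivative. For the other quadratics covered by Freeman's criterion, Pell's equation and a chord construction suffice.

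\end{document}
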